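\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\CX}{\mathbb{C}}
\newcommand{\oW}{\overline{W}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\half}{\tfrac12}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Matching $K3$ surfaces with involution]{The matching problem for $K3$
surfaces with non-symplectic involution and compact irreducible $G_2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kovalev and Lee obtained 74 families of threefolds from $K3$ surfaces with
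non-symplectic involution. They gave sufficient conditions for two of these
families to be matched in the connected sum construction of compact manifolds
with holonomy $G_2$.

We give necessary and sufficient conditions, with no restriction on the kind
of matching. Exactly 1489 of the 2775 pairs of families can be matched, of which
1069 satisfy the hypotheses of Kovalev and Lee. Three pairs can be matched only
non-orthogonally. The second Betti numbers of the resulting $G_2$-manifolds are
precisely the integers from 4 to 32.
\end{abstract}

\maketitle

\section{Introduction}

A compact $G_2$-manifold is a closed 7-manifold with a torsion-free
$G_2$-structure, and it is irreducible if its holonomy is all of $G_2$. The
first examples are due to Joyce~\cite{Jo}. Kovalev's connected sum
construction~\cite{Ko}, as completed in \cite{HHN,CHNP}, produces such a
manifold from two projective threefolds whose anticanonical $K3$ divisors are
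related by a hyper-K\"ahler rotation. Finding this rotation is the {\em matching
problem}. Kovalev and Lee~\cite{KL} attached a family of suitable threefolds to
each of the 74 types $(r,a,\delta)$ of non-symplectic involutions with fixed
points. Their main theorem \cite[theorem~5.3]{KL} matches two such families if
the invariant lattices have mutually perpendicular primitive embeddings in the
$K3$ lattice, or if each type has $r\le5$ or equals $(10,8,0)$.

In this paper we solve the matching problem for these families completely
(Theorem~\ref{main}). The hypotheses of~\cite{KL} hold for exactly 1069 of the
2775 unordered pairs of types. We match 420 further pairs and prove that the
other 1286 admit no matching of any kind. For 417 of the further pairs the two
involutions can be chosen to commute. The last three consist of $(14,6,0)$ and
one of $(11,11,1)$, $(12,10,1)$, $(13,9,1)$. For these the involutions never
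commute, and we find a matching on an explicit surface. The examples
in~\cite{KL} have $b^2\le24$; the exact range for these families turns out to be
$4\le b^2\le32$. The theorem in~\cite{KL} also covers blow-ups of Fano
threefolds. We do not classify the matchings of those, and only enlarge the
known range slightly.

Corti, Haskins, Nordstr\"om and Pacini~\cite{CHNP} developed orthogonal gluing,
which is the commuting case here, and gave non-orthogonal examples. Crowley and
Nordstr\"om~\cite{CN} studied non-orthogonal matchings of Fano threefolds of
Picard rank at most two. Braun, Heyes and Larfors~\cite{BHL} recently made a
large search for perpendicular matchings of toric building blocks. The use of
commuting involutions to match the threefolds of~\cite{KL} is due to
Reidegeld~\cite{Re1,Re2}, who treated involutions acting by signed permutations
of the standard basis of the $K3$ lattice. A commuting pair is also a real $K3$
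surface with a non-symplectic involution. Nikulin~\cite{Ni4} classified the
genera of the corresponding lattice data for a prescribed action on the
invariant lattice. Nikulin and Saito~\cite{NS} related these data to moduli and
made them explicit for $r\le2$, and the case of a free involution is the theory
of real Enriques surfaces~\cite{DIK}. Our treatment of commuting pairs uses
discriminant forms in the spirit of~\cite{Ni4}. What is needed beyond these
works is to control all possible actions on all 74 invariant lattices, and to
deal with pairs that do not commute.

The paper is arranged as follows. In \S\ref{sum} we restate the matching problem
in terms of two involutions of one $K3$ surface. Restrictions on commuting pairs
are derived in \S\ref{comm}, and \S\ref{codes} constructs such pairs from binary
codes. The main theorem is stated in \S\ref{g2} and proved there for commuting
pairs. In \S\ref{further} we complete the proof and find the range of $b^2$. An
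appendix lists the 74 types.

\section{The connected sum construction and pairs of involutions}\label{sum}

Root lattices are negative definite, $H$ is the hyperbolic plane, $I_{p,q}$ is
the diagonal unimodular lattice of signature $(p,q)$, and $L=3H\oplus2E_8$. A
lattice is {\em hyperbolic} if it has signature $(1,*)$. For an even lattice
$N$ we write $A_N=N^*/N$ for the discriminant form. The {\em rank mod 2} of $N$
is the rank of the bilinear form on $N/2N$.

We use the following facts from~\cite{Ni2}. The form $A_N$ determines the
signature of $N$ modulo~8. A form on $(\Z/2)^a$ is determined by $a$, its
signature and the invariant $\delta$, which is $0$ if all its values are
integers and $1$ otherwise. The forms with $\delta=0$ are sums of $\bu=A_{H(2)}$
and $\bv=A_{D_4}$, of signatures $0$ and $4$. The form $\langle u/4\rangle$ on
$\Z/4$ has signature $u$, and the two indecomposable forms on $(\Z/4)^2$ have
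signature~$0$. Finally, let $A$ be a form on a 2-group with a direct summand
$\langle\pm\half\rangle$. Then $A$ is the discriminant form of an even lattice
of any prescribed signature, provided that the signatures agree modulo 8 and the
rank is at least the number of generators of $A$ \cite[theorem~1.10.1]{Ni2}.

Let $\rho$ be a non-symplectic involution of a $K3$ surface, with invariant
lattice $N$ and anti-invariant lattice $T$. Its deformation class is determined
by $r=\rk N$ and the invariants $a,\delta$ of $A_N$ \cite{Ni3}. Let $2k$ and
$2g$ be the ranks mod 2 of $N$ and $T$, so that
\begin{equation}\label{gk}
r=11-g+k,\qquad a=11-g-k.
\end{equation}
{\em We denote the type of $\rho$ by $(g,k)$ if $\delta=1$ and by $[g,k]$ if
$\delta=0$.} The fixed locus is a disjoint union of a curve of genus $g$ and $k$
rational curves, except that it is empty for $[1,0]$ and consists of two
elliptic curves for $[2,1]$. Its Euler number is $2r-20$. The 74 types other
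than $[1,0]$ are listed in the Appendix.

If $\delta=0$, then $r\equiv2\bmod4$, and $x^2/2\bmod 2$ defines non-degenerate
quadratic forms on $N/2N^*$ and $T/2T^*$. Both have Arf invariant
\begin{equation}\label{arf}
(r-2)/4 \bmod 2 .
\end{equation}
Indeed, the determinant shows that the two 2-adic Jordan components have the
same Arf invariant, and the signature gives that of the second.

The threefold $\oW$ of~\cite[\S4]{KL} is the blow-up of
$(S\times\CX P^1)/(\Z/2)$ along its singular curves, where $\Z/2$ acts on the
$K3$ surface $S$ by $\rho$ and non-trivially on $\CX P^1$. It has an
anticanonical divisor $D\cong S$, and the restrictions to $D$ of its K\"ahler
classes are precisely the $\rho$-invariant K\"ahler classes
\cite[propositions 4.1 and~4.3]{KL}. We say that two types $\tau_1,\tau_2$
{\em can be matched} if there are such threefolds with K\"ahler classes, and an
isometry $D_1\to D_2$ of the Ricci-flat metrics that exchanges the first two
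forms of the hyper-K\"ahler triples and reverses the third. Identify the two
cohomology lattices by this isometry and put $n=\rk(N_1\cap N_2)$. The connected
sum is then a simply-connected compact manifold $M$ with holonomy $G_2$
\cite{Ko,HHN,CHNP}, and by \cite[theorem~2.5 and \S4]{KL}
\begin{equation}\label{b2}
b^2(M)=n+4+2(k_1+k_2).
\end{equation}

Consider a $K3$ surface $X$ with hyper-K\"ahler triple
$\kappa_1,\kappa_2,\kappa_3$. A {\em matched pair} on $X$ is a pair of isometric
involutions $\rho_1,\rho_2$ with $\rho_i^*\kappa_i=\kappa_i$ and
$\rho_i^*\kappa_j=-\kappa_j$ for $j\ne i$. Thus $\rho_i$ is a non-symplectic
involution for the $i$-th complex structure. Put
\[
L_0=N_1\cap N_2,\quad L_1=N_1\cap T_2,\quad L_2=T_1\cap N_2,\quad
L_3=T_1\cap T_2,
\]
and $l_i=\rk L_i$. Then $L_1,L_2,L_3$ are hyperbolic, and
$L_3=(N_1+N_2)^\perp$ gives
\begin{equation}\label{ranks}
r_1+r_2=22+n-l_3\le 21+n .
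\end{equation}

\begin{prop}\label{pair}
Two types can be matched if and only if they are the types of a matched pair.
One may assume, without decreasing $n$, that the order of $\sigma=\rho_1\rho_2$
is a power of~$2$. Each of the following data gives a matched pair:
\begin{enumerate}
\item[(i)] a non-symplectic involution and an anti-holomorphic involution of a
$K3$ surface which generate a finite group;
\item[(ii)] two commuting involutions of $L$ such that $L_1,L_2,L_3$ are
hyperbolic and $L_0$ has no vector of square $-2$.
\end{enumerate}
\end{prop}
\begin{proof}
The Ricci-flat metric in an invariant K\"ahler class is invariant, which gives
the first claim. The isometry group of $X$ is finite. If $m$ is the odd part of
the order of $\sigma$, replace $\rho_2$ by its conjugate $\rho_1\sigma^m$.

In (i), averaging gives a K\"ahler class preserved by $\rho_1^*$ and negated by
$\rho_2^*$, and we scale the holomorphic 2-form so that $\rho_2$ conjugates it.
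In (ii), choose very general positive vectors of equal square in
$L_i\otimes\RE$, $i=1,2,3$. Any vector of $L$ orthogonal to all three lies in
$L_0$, so is not a root. Now apply the surjectivity of the period map and the
Torelli theorem \cite[chapter~VIII]{BHPV}.
\end{proof}

A matching is orthogonal in the sense of~\cite{CHNP} precisely when $\rho_1$ and
$\rho_2$ commute. We write $F_i$ for the fixed locus of $\rho_i$.

\section{Commuting involutions}\label{comm}

For a commuting matched pair, $\rho_3=\rho_1\rho_2$ is a non-symplectic
involution for the third complex structure.

\begin{lemma}\label{parity}
For a commuting matched pair, either $L_0=R(2)$ with $R$ an even lattice, or
$g_1=g_2=0$, both $k_i$ are odd, $k_1+k_2\le8$ and $n\le11$.
\end{lemma}
\begin{proof}
Suppose that $x\in L_0$ has $x^2\equiv2\bmod4$. In the first complex structure,
$x$ is the class of a line bundle $\mathcal L$ with
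$\chi(\mathcal L)=2+x^2/2$ odd. Lift $\rho_1$ to an involution of $\mathcal L$,
acting over a component $c$ of $F_1$ by a sign $\epsilon_c$. As
$c^2=-\chi(c)$, the holomorphic Lefschetz formula~\cite{AS} shows that its trace
on the cohomology of $\mathcal L$ is $\half\sum_c\epsilon_c\,x\cdot c$. This
number is therefore odd.

The anti-holomorphic map $\rho_2$ permutes the components, and
$x\cdot\rho_2(c)=-x\cdot c$. The dual of $\overline{\rho_2^*\mathcal L}$ is
isomorphic to $\mathcal L$, and two lifts of $\rho_1$ differ by a constant sign.
Hence $\epsilon_{\rho_2(c)}=\pm\epsilon_c$, with a sign independent of $c$. The
plus sign would make the trace zero, so $\rho_2$ preserves no component. If
$F_1$ were two elliptic curves, they would be homologous and the trace would
again vanish. Thus $F_1$ consists of $2p_1>0$ spheres exchanged in pairs.

The same holds for $F_2$ and $F_3$, and $r_i=10+2p_i$. From \eqref{ranks} and
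$r_3=n+l_3$ we get $l_3=6+p_3-p_1-p_2$ and $n=4+p_1+p_2+p_3$. The sums of the
exchanged pairs in $F_3$ span a negative definite sublattice of $L_3$ of rank
$p_3$. So $l_3>p_3$, that is, $p_1+p_2\le5$. By symmetry $p_i+p_j\le5$ for all
$i\ne j$, and the lemma follows from $k_i=2p_i-1$.
\end{proof}

Now let $\rho_1,\rho_2$ be any commuting involutions of $L$ with $L_0=R(2)$, $R$
even. We define $g_i,k_i$ by ranks mod 2, so that \eqref{gk} holds. Let $2d$ be
the rank mod 2 of $R$, and put
\[
e=n-2d,\qquad s=11-2d-2e .
\]
For $i=1,2,3$, let $2m_i$ be the rank mod 2 of $L_i$, and let $t_i$ be the
dimension of the image of $L_0$ in the symplectic space $Q_i=N_i/2N_i^*$. We
write $x=x_0+x_1+x_2+x_3$ for the decomposition of $x\in L$. The projections
$L\to L_i^*$ are onto.

\begin{lemma}\label{struct}
We have $A_R\cong(\Z/2)^e$ and $A_{L_i}\cong(\Z/2)^{h_i}\oplus(\Z/4)^e$ for some
$h_i\ge t_i$. Moreover,
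\begin{gather}
k_i=m_i+t_i,\qquad g_i+m_i=s-(h_i-t_i)\le s,\label{one}\\
m_1\le g_2,\qquad m_2\le g_1,\qquad t_1+t_2\le2d.\label{two}
\end{gather}
\end{lemma}
\begin{proof}
Since $4x_i\in L_i$, the groups $A_{L_i}$ are killed by 4. As
$L_0^*=\half R^*$, the group $A_R$ is killed by 2. From
$2x_0+2x_i=x+\rho_ix\in L$ we see that $2x_0\in L_0$ if and only if
$2x_i\in L_i$. Hence $2A_{L_i}\cong2A_{L_0}=A_R$.

The image $J$ of $L_0$ in $Q_i$ is isotropic, and the image of $L_i$ is
$J^\perp$. Indeed, if $x\in N_i$ pairs evenly with $L_0$, then $x-2y\in L_i$ for
some $y\in N_i^*$, because $L_0$ is primitive. Thus $m_i=k_i-t_i$.

The projection $P_i$ of $N_i$ to $L_0\otimes\Q$ satisfies
$R^*\subset P_i\subset\half R$. The space $\Sigma=\half R/R^*\cong R/2R^*$ is
symplectic of dimension $2d$, and $\Sigma_i=P_i/R^*$ has dimension $t_i$. For
$x\in N_1$ and $y\in N_2$ we have $x_0\cdot y_0=x\cdot y\in\Z$. So
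$\Sigma_1\perp\Sigma_2$, and $t_1+t_2\le2d$.

The {\em glue group} $N_i/(L_0\oplus L_i)\cong P_i/R$ has dimension $t_i+e$ and
embeds in the 2-torsion of $A_{L_i}$, so $t_i\le h_i$. Comparing
\begin{equation}\label{rh}
r_i=n+l_i=2(d+e+m_i)+h_i
\end{equation}
with \eqref{gk} gives the second formula in \eqref{one}. Finally,
$L_1\subset T_2$ and $L_2\subset T_1$ give $m_1\le g_2$ and $m_2\le g_1$.
\end{proof}

For the rest of this section $\rho_1,\rho_2$ is a commuting matched pair with
$L_0=R(2)$. By \eqref{one}, $d+e\le5$. If $d=0$, then $R=eA_1$. If $d\ge1$, then
$R\oplus H$ is the lattice of a type with $(g,k)=(10-d-e,d+1)$. The list of
types shows that, up to genus (which is all we use), $R$ is one of
\begin{equation}\label{list}
\begin{array}{ll}
s=5:& D_4,\\
s=3:& D_4\oplus A_1,\ D_6,\ E_7,\ E_8,\\
s=1:& D_4\oplus2A_1,\ D_6\oplus A_1,\ E_7\oplus A_1,\ D_8,\ E_8\oplus A_1.
\end{array}
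\end{equation}
In particular $n\le9$, with equality only for $E_8\oplus A_1$.

Call $L_i$ {\em special} if every element of order 2 in $A_{L_i}$ has integer
square. Equivalently, its 2-modular Jordan component is twice an even lattice.
Then $h_i$ and $r_i$ are even. The lattice $L_0$ is special, so all elements of
the glue groups have integer square. Put $\phi_i(x)=4x_i^2\bmod 4$ for $x\in L$.
If $L_i$ is special, then $\phi_i$ depends only on the class of $2x_0$ in $A_R$.
The function $\phi_0+\phi_i=4(x_0+x_i)^2$ is additive and even, and it vanishes
if and only if $\delta_i=0$. Similarly, $\phi_1+\phi_3=0$ if and only if
$\delta_2=0$.

\begin{lemma}\label{spec}
\mbox{}
\begin{enumerate}
\item[(a)] If $g_i+m_i=s$, then $L_i$ is special.
\item[(b)] Let $L_i$ be special. If $e=0$, then $\delta_i=0$. If $e=1$, then
$\delta_i=0$ if and only if $r_i\equiv2\bmod4$.
\item[(c)] If $L_i$ is special and $m_i=0$, then $L_i(\half)$ is an even lattice
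with discriminant form $(A_R,\half\phi_i)$. It has the same $a$ and $\delta$
as~$R$.
\item[(d)] If $\delta_i=0$ and $r_i\equiv6\bmod8$, then $m_i\ge1$.
\item[(e)] If $\delta_2=0$ and $m_1=g_2$, then $L_1,L_3$ are special and
$m_3=0$. If also $\delta_1=0$, then $r_1\equiv r_2\bmod8$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Here $h_i=t_i$, so the glue group is the whole 2-torsion of $A_{L_i}$.

(b) If $e=0$, then $\phi_0=\phi_i=0$. If $e=1$, the signatures of $L_0$ and
$L_i$ are congruent modulo 4 to the values of $\phi_0$ and $\phi_i$ on the
generator of $A_R$, and their sum is $2-r_i$.

(c) This follows from the Jordan decomposition and $\phi_i\equiv\phi_0\bmod2$.

(d) The image $J$ of $L_0$ in $Q_i$ is totally singular for the form $x^2/2$.
By \eqref{arf} it cannot be Lagrangian.

(e) Over $\Z_2$, the unimodular Jordan component of $L_1$ is also one for $T_2$.
All vectors in its complement in $T_2$ have square divisible by 4. This
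complement contains $L_3$ and the rest of $L_1$, which proves the first claim.
If $\delta_1=0$, then $T_2/2T_2^*\cong J^\perp/J$ has the same Arf invariant as
$Q_1$, and we apply \eqref{arf}.
\end{proof}

Let $\mathcal T$ be the set of types that satisfy one of
\[
k=0,\ g\le5;\qquad k=1,\ g=2;\qquad k\le4,\ g\le1 .
\]

\begin{lemma}\label{d1}
Let $d=1$. If $t_i=0$, then $\tau_i\in\mathcal T$. If $t_i=1$, then
$g_i+k_i\le5$. If $t_i=2$, then $g_i+k_i\le5$ or $\tau_i$ is one of $(3,3)$,
$(4,2)$, $(4,3)$, $[4,3]$, $(0,6)$, $(0,7)$, $[0,7]$.
\end{lemma}
\begin{proof}
For $s\le3$ this follows from \eqref{one}. Let $R=D_4$ and drop the index $i$.
Since $\phi_0$ is even, the $(\Z/4)^2$ part of $A_{L_i}$ is indecomposable and
has signature~0. The remaining part $A'$ has dimension $h=5-g-m+t$ and signature
$2-l=-2m-h$. Forms of dimension 0 and 1 have signatures $0$ and $\pm1$.

Let $t=0$. Then $h=0$ forces $k\equiv0\bmod4$, and $h=1$ forces
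$k\equiv0,3\bmod 4$. Otherwise $g+k\le3$. Let $t=1$. Then $h\ne t$ by
Lemma~\ref{spec}(a), so $g+m\le4$. Let $t=2$. The glue group is $\half R/R$,
which contains $\bv$, so we may take $\bv$ to be a summand of $A'$. Then $h=2$
forces $m\equiv1\bmod 4$, and $h=3$ forces $m\equiv0,1\bmod4$. Otherwise
$g+m\le3$. These conditions give the stated lists.
\end{proof}

\begin{lemma}\label{d2}
Let $d\ge2$ and $g_i\ge3$. Then $s=3$, $m_i=0$, and either $\tau_i=[3,2]$, or
$\tau_i=(3,0)$ and $R\ne E_8$.
\end{lemma}
\begin{proof}
By \eqref{list} and \eqref{one}, $g_i=s=3$, $m_i=0$, $h_i=t_i=k_i$, and $R$ is
$D_6$, $E_7$ or $E_8$. By Lemma~\ref{spec}(a),(c), $L_i(\half)$ is a hyperbolic
lattice of rank $k_i+e$ with the same $a,\delta$ as $R$. As $k_i\le2d$, the list
of types leaves only $H\oplus eA_1$ with $k_i=2$ or, if $e>0$,
$\langle2\rangle\oplus(e-1)A_1$ with $k_i=0$. Suppose $k_i=2$. For $E_7$ and
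$E_8$ we have $\delta_i=0$ by Lemma~\ref{spec}(b). For $D_6$, the two elements
of $A_R$ with odd $\phi_0$ generate $A_R$ and have $\phi_0=1$, $\phi_i=-1$.
Again $\delta_i=0$.
\end{proof}

\begin{lemma}\label{e8}
Let $R=E_8$ and $\tau_1=(2,k_1)$ with $k_1\ge5$. Then $\tau_2$ is neither
$[3,2]$ nor $(2,k_2)$ with $k_2\ge2$. If $k_1\ge6$, then $\tau_2\ne(2,1)$.
\end{lemma}
\begin{proof}
Here $\Sigma=A_{L_0}\cong4\bu$, and $\Sigma_i$ is isometric to the glue subgroup
of $A_{L_i}$. For the type $[3,2]$ we have $L_i=H(2)$ and $\Sigma_i\cong\bu$.
For a type $(2,k)$, Lemma~\ref{spec}(a),(b) shows that $m_i=0$ and $L_i$ is not
special. So $L_i=I_{1,k}(2)$, and $\Sigma_i$ is the subgroup of all elements of
integer square in $A_{L_i}$. For $k=1,2,5,6$ this subgroup is $\langle0\rangle$,
$\bu$, $\bu\oplus\bv\oplus\langle0\rangle$, $2\bu\oplus\bv$ respectively, and it
grows with $k$. Hence $\Sigma_1^\perp$ embeds in $\bv\oplus\langle0\rangle$ if
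$k_1\ge5$, and in $\bv$ if $k_1\ge6$. The former does not contain $\bu$, and the
latter does not contain $\langle0\rangle$.
\end{proof}

\section{Pairs of involutions from binary codes}\label{codes}

Choose a column of the table
\[
\begin{array}{c|cccccc}
R&E_8&E_7&E_8\oplus A_1&A_1&D_4&D_8\\\hline
e&0&1&1&1&2&2\\
s&3&3&1&9&5&1\\
\text{signature of }\Lambda&(3,11)&(2,10)&(1,9)&(9,9)&(0,12)&(0,8)
\end{array}
\]
and a unimodular lattice $\Lambda=\Lambda_1\oplus\Lambda_2\oplus\Lambda_3$ of
that signature. Let $p_i$ be the positive index of $\Lambda_i$, and let
$w=w_1+w_2+w_3\in\Lambda/2\Lambda$ be the characteristic class. Choose an
$s$-dimensional subspace $C\subset\Lambda/2\Lambda$ which contains $w$ and on
which $x^2\equiv0\bmod4$. We make the following assumptions.
\begin{itemize}
\item If $e=0$, each $p_i$ equals $1$.
\item If $e=1$, then $p_i\le1$ whenever $\Lambda_i$ is even.
\item If $e=2$, each $\Lambda_i$ is diagonal. Put $\lambda=(1,1)$ for $D_4$ and
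$\lambda=(0,0)$ for $D_8$. We choose $\lambda_1,\lambda_2,\lambda_3\in(\Z/2)^2$
with sum zero, such that $\lambda+\lambda_i\ne(1,1)$ whenever $\Lambda_i=0$.
\end{itemize}

\begin{prop}\label{build}
There is a commuting matched pair with $L_0=R(2)$ and
\[
r_i=n+e+\rk\Lambda_i,\qquad g_i=s-\dim\pr_iC,
\]
where $\pr_i$ is the projection to $\Lambda_i/2\Lambda_i$. It has $\delta_i=0$
if and only if $w_i\in C$ and, in addition, $p_i$ is odd (for $E_7$), $p_i$ is
even (for $A_1$ and $E_8\oplus A_1$), or $\lambda_i=0$ (for $D_4$ and $D_8$).
\end{prop}
\begin{proof}
We define forms $\beta_0,\dots,\beta_3$ of odd determinant on $\Z^e$. If $e=1$,
let $\beta_0=1$ for $E_7$ and $\beta_0=-1$ otherwise, and let $\beta_i=1-2p_i$.
If $e=2$, let
$\beta_i=\bigl(\begin{smallmatrix}2y_i&1\\1&2z_i\end{smallmatrix}\bigr)$, where
$(y_0,z_0)=\lambda$, $(y_i,z_i)\equiv\lambda+\lambda_i\bmod2$ and
$\sum_0^3y_i=\sum_0^3z_i=0$. Let $B_i$ be the 2-primary part of the discriminant
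form of $4\beta_i$. The Jordan decomposition of $R$ gives
$A_{R(2)}=B\oplus B_0$, where $B=\bv$ for $D_4$ and $B=d\bu$ otherwise.

Let $\chi_0=1,\chi_1,\chi_2,\chi_3$ be the characters of
$G=\{1,\rho_1,\rho_2,\rho_3\}$, with $\chi_i(\rho_i)=1$. On
$\Phi=\Z[G]\otimes\Z^e$ put
\[
(\gamma\otimes x)\cdot(\gamma'\otimes x')
=\tfrac14\sum_i\chi_i(\gamma\gamma')\beta_i(x,x').
\]
As $\sum_i\beta_i(x,x)\equiv0\bmod8$, one checks that $\Phi$ is an even lattice.
Its eigenlattices have the forms $4\beta_i$, and its determinant is
$\prod\det\beta_i$. So $\Phi$ defines a $G$-invariant isotropic subgroup
$\Gamma'\subset\bigoplus B_i$ of order $16^e$ that meets each $B_i$ trivially.

Next, $\half C$ defines an even overlattice of $\Lambda(2)$. Its discriminant
form $C^\perp/C$ has dimension $2d$, and has integer values because $w\in C$. By
its signature it is isomorphic to $B=-B$. The graph of an isomorphism gives a
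maximal isotropic subgroup $\Gamma''\subset B\oplus A_{\Lambda(2)}$.

For $i=1,2,3$ there is an even hyperbolic lattice $L_i'$ of rank
$\rk\Lambda_i+e$ with discriminant form $A_{\Lambda_i(2)}\oplus B_i$. If
$\Lambda_i$ is odd, this follows from the existence theorem quoted in
\S\ref{sum}, as the signatures agree. If $\Lambda_i$ is even, take
$\Lambda_i(2)$, $\Lambda_i(2)\oplus\langle4\beta_i\rangle$ or $H(4)$, for
$e=0,1,2$ respectively.

The overlattice of $R(2)\oplus L_1'\oplus L_2'\oplus L_3'$ defined by
$\Gamma'\oplus\Gamma''$ is even and unimodular of signature $(3,19)$, so it is
$L$. The action of $G$ on the four summands by the $\chi_i$ extends to $L$. The
summand $R(2)$ is primitive and has no roots, so Proposition~\ref{pair}(ii)
applies.

The discriminant form of $T_1$ is a sum of two forms. One belongs to the
overlattice of $(\Lambda_2\oplus\Lambda_3)(2)$ defined by
$C_1=C\cap\ker\pr_1$. The other belongs to $(1-\rho_1)\Phi$, which is 2-modular
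of rank $2e$. Hence $g_1=\dim C_1$. The first form has integer values if and
only if $w_2+w_3\in C$. The second has integer values if and only if
$(\beta_0+\beta_1)(x,x)\equiv0\bmod4$ for all $x$. This proves the claims for
$i=1$, and the other indices are symmetric.
\end{proof}

\section{Compact irreducible $G_2$-manifolds}\label{g2}

We can now state the main result. Recall that $(g,k)$ has $\delta=1$, that
$[g,k]$ has $\delta=0$, and that $r,a$ are given by \eqref{gk}.

\begin{theorem}\label{main}
Let $\tau_1,\tau_2$ be types of non-symplectic involutions with fixed points. A
compact irreducible $G_2$-manifold can be constructed as a connected sum from
threefolds of these types, that is, the types can be matched, if and only if one
of the following holds after a possible exchange of $\tau_1$ and $\tau_2$.
\begin{enumerate}
\item[(a)] $k_1\le g_2$, $k_2\le g_1$ and $r_1+r_2\le21$. In addition, whenever
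$k_i=g_j$ and $\delta_j=0$ with $i\ne j$, we have $\delta_i=0$ and
$r_1\equiv r_2\bmod8$.
\item[(b)] $k_1=g_2$, $k_2=g_1$ and $g_1+k_1\le10-\delta_1-\delta_2$.
\item[(c)] $\delta_1=\delta_2=1$, $g_1\le g_2\le2$, and
\begin{itemize}
\item $k_1+k_2\le8$, if $g_1+g_2\le1$;
\item $k_1+k_2\le9$, if $g_1+g_2$ is $2$ or $3$;
\item $k_1+k_2\le6$ or $\max(k_1,k_2)\le4$ or $k_1k_2=0$, if $g_1=g_2=2$.
\end{itemize}
\item[(d)] The pair appears in Table~\ref{T1}.
\item[(e)] $\tau_1=[1,4]$ and $\tau_2$ is $(0,0)$, $(0,1)$ or $(0,2)$.
\end{enumerate}
A matching with $N_1\perp N_2$ exists precisely in case {\rm(a)}, and an
orthogonal matching exists precisely in cases {\rm(a)--(d)}.
\end{theorem}

\begin{table}[ht]
\caption{An entry $b$ in the column $g_2$ stands for all the types
$\tau_2=(g_2,k_2)$ with $k_2\le b$.}\label{T1}
\begin{tabular}{|c|c|c|c|l|}
\hline
$\tau_1$&$g_2=0$&$g_2=1$&$g_2=2$&further $\tau_2$\\
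\hline
$(3,0)$&9&7&7&$[0,7],[1,4],[1,8],[2,5]$\\
$(3,1)$&4&4&--&$[1,4]$\\
$(3,2)$&3&4&--&$[1,4],[2,1]$\\
$(3,3)$&--&3&1&$[2,1]$\\
$(4,0)$&6&--&--&\\
$(4,1)$&5&--&--&\\
$(4,2)$&4&4&--&$[1,4],[2,1]$\\
$(4,3)$&--&4&1&$[1,4],[2,1]$\\
$(5,0)$&7&--&--&$[0,7]$\\
\hline
$[4,3]$&--&4&1&$[2,1]$\\
$[3,2]$&8&7&4&$[0,7],[1,4],[1,8],[2,5]$\\
$[2,1]$&8&9&8&$[0,7],[1,4],[1,8],[2,5],[2,9]$\\
$[2,5]$&--&5&4&$[1,4],[2,5]$\\
$[2,9]$&--&1&0&\\
$[1,4]$&--&5&6&$[1,4]$\\
$[1,8]$&1&1&2&\\
$[0,7]$&--&--&--&$(0,1),(1,0),(1,2)$\\
\hline
\end{tabular}
\end{table}

In this section we prove that (a)--(d) describe exactly the commuting matched
pairs. The remaining claims are Propositions \ref{skewex} and~\ref{skew}. We
write $(g,\le b)$ for the types $(g,k)$ with $k\le b$.

\subsection{Construction of the matchings}\label{exist}

{\em Case (a).} We may assume $k_2<g_1$. If $k_1<g_2$ or $\delta_2=1$, the
lattices
\[
N_1\oplus(g_1-k_2-1)A_1\oplus\langle2\rangle
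\quad\text{and}\quad N_2\oplus(g_2-k_1)A_1
\]
both have $a=11-k_1-k_2$ and $\delta=1$, and their signatures add up to
$(3,19)$. So they are orthogonal complements in $L$. Otherwise
$\delta_1=\delta_2=0$ and $g_1-k_2$ is 2 or 10. Then the same holds for $N_2$
and either $N_1\oplus H(2)$ or $N_1\oplus H(2)\oplus E_8(2)$. In each case
Proposition~\ref{pair}(ii) applies with $L_0=0$.

{\em Case (b).} Here $a_1=a_2=a$ and $r_1+r_2=22$, so $\delta_1,\delta_2$ are not
both zero. Take $R=A_1$ in Proposition~\ref{build}. Put $k_i$ copies of
$I_{1,1}$ into $\Lambda_i$, for $i=1,2$, each contributing its characteristic
class to $C$. If $\delta_1=\delta_2=1$, add $a-2>0$ more copies, with one basis
vector in $\Lambda_1$ and the other in $\Lambda_2$. Then $w_i\notin C$.
Otherwise add $(a-2)/2$ copies of $H\oplus H$, with one summand in each of
$\Lambda_1,\Lambda_2$, each contributing the diagonal to $C$. Then $w_i\in C$
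and $p_i=(r_i-2)/2$, so $\delta_i=0$ exactly when $r_i\equiv2\bmod4$, as
required. The cases with $\Lambda_i$ even are the types $[9,0]$ and $(7,0)$, for
which $p_i\le1$.

{\em Cases (c) and (d), with $R=E_8$ or $E_7$.} Call a summand $I_{p,q}$ with
its standard basis a {\em box}, and call the sum of this basis its {\em word}.
We take $\Lambda$ to be a sum of copies of $H$ and of either
\begin{itemize}
\item three boxes with $p-q\equiv0\bmod4$, with $C$ spanned by their words, or
\item four boxes with $p-q\equiv2\bmod4$, with $C$ spanned by the sums of two
words.
\end{itemize}
Let $\Lambda_i$ be spanned by a set $S_i$ of basis vectors that meets $j$ boxes.
Then $\dim\pr_iC=\min(j,3)$. Also $w_i\in C$ if and only if $S_i$ is a union of
boxes, an even number of them if there are four. So for $R=E_8$ a type with
invariants $g,k$ is realized by $k+3-g$ vectors, exactly one of them positive,
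that meet $3-g$ boxes. The choice $\Lambda_i=H$ gives $[3,2]$.
Table~\ref{T2} lists the boxes we use; unused vectors go into $S_3$.

\begin{table}[ht]
\caption{Boxes for $R=E_8$}\label{T2}
\small
\begin{tabular}{|l|l|l|}
\hline
boxes&equal to $H$&pairs of types\\
\hline
$I_{1,9},I_{1,1},I_{1,1}$&&case (c) with $g_1\le1\le g_2$;\\
&&$[2,1]$ with $(1,\le9),(2,\le8),[2,9]$;\\
&&$(2,0)$ with $(2,\le8),[2,9]$; $(1,\le1)$ with $[2,9]$\\
$I_{1,5},I_{1,5},I_{1,1}$&&$(2,\le4),[2,5]$ with $(2,\le4),[2,5],(1,\le5)$\\
$I_{2,6},I_{0,4},I_{1,1}$&&$(2,k_1)$ with $(2,\le6-k_1)$; $[1,4]$ with $(2,\le6)$\\
$I_{2,2},I_{0,8},I_{1,1}$&&$[1,8]$ with $(2,\le2)$\\
$I_{1,3},I_{0,2},I_{1,3},I_{1,3}$&&$[1,4]$ with $(1,\le5)$\\
$I_{1,7},I_{0,2},I_{2,0},I_{0,2}$&&$[1,8]$ with $(1,\le1)$\\
$I_{1,1},I_{0,4},I_{1,5}$&$\Lambda_3$&$[1,4]$ with $[2,5]$\\
$I_{1,3},I_{0,2},I_{1,3},I_{0,2}$&$\Lambda_3$&$[1,4]$ with $[1,4]$\\
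\hline
$I_{1,1},I_{0,8},I_{1,1}$&$\Lambda_1$&$[3,2]$ with $(0,\le8),(1,\le7),[1,8]$\\
$I_{1,1},I_{0,4},I_{1,5}$&$\Lambda_1$&$[3,2]$ with $(2,\le4),[2,5],[1,4]$\\
$I_{1,1},I_{0,4},I_{0,4}$&$\Lambda_1,\Lambda_3$&$[3,2]$ with $[0,7]$\\
\hline
\end{tabular}
\end{table}

In each entry the sets can be read off from the sizes of the boxes. We spell out
the first line, assuming $k_2\le k_1$ if $g_1=g_2=1$. Put the positive vectors
of the three boxes into $S_2,S_1,S_3$, in this order. If $g_1=0$, give $S_1$ the
negative vector of the third box. Give $S_2$ $k_2$ negative vectors of the first
box and, if $g_2=1$, the negative vector of the last small box still available.
Then give $S_1$ another $k_1+1$ negative vectors from the first two boxes, at
least one of them from the first. This uses $k_1+k_2+4-g_1-g_2\le11$ negative
vectors.

The last three rows have two variants. First, choose a primitive isotropic
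$z\in\Lambda_1=H$ and a non-zero functional $\ell$ on $C$ that vanishes on $w$,
and on $w_2$ if $w_2\in C$. Replace $C$ by $\{x+\ell(x)z:x\in C\}$. This turns
$[3,2]$ into $[2,1]$ without changing $\tau_2$, and completes the row $[2,1]$ of
Table~\ref{T1}. Secondly, delete $\Lambda_1$ and take $R=E_7$. This turns
$[3,2]$ into $(3,0)$, again without changing $\tau_2$. Now $p_2=0$ and $p_2=2$
are also allowed, and they give $\delta_2=1$. Taking $S_2\subset I_{0,8}$ or
$\Lambda_2=\Lambda$ pairs $(3,0)$ with $(2,\le7)$ and $(0,9)$.

{\em With $R=E_8\oplus A_1$.} Here $C$ is a line. Taking $\Lambda=I_{1,9}$ and
$|S_i|=k_i+1$ gives case (c) with $g_1=g_2=0$. Taking $\Lambda_1=E_8$ and
$\Lambda_2\oplus\Lambda_3=I_{1,1}$ pairs $[1,8]$ with $(0,\le1)$. Taking
$\Lambda_1=I_{0,8}$ and $\Lambda_2=H$ pairs $[0,7]$ with $(1,2)$. In these cases
$C=\langle w\rangle$. Finally let $\Lambda_1=E_8$, $\Lambda_2=H$ and
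$C=\langle x+y\rangle$, where $x\in E_8$, $y\in H$ and $x^2=-y^2=-2$. This pairs
$[0,7]$ with $(0,1)$.

{\em With $R=D_8$.} The data $\Lambda_1=I_{0,8}$, $C=\langle w\rangle$,
$\lambda_1=0$, $\lambda_2=\lambda_3=(1,0)$ pair $[0,7]$ with $(1,0)$.

{\em With $R=D_4$.} We take $\lambda_i=0$ exactly when $\delta_i$ should be $0$,
for $i=1,2$, and $\lambda_1\ne\lambda_2$ unless both vanish. The twelve basis
vectors of $I_{0,12}$ are split into sets with $|S_i|=r_i-6$. We use two codes.

For the first, group the basis into six pairs and let $C$ consist of the sums of
an even number of pairs. Let $S_i$ meet $j$ pairs and contain $f$ of them. It
gives $(g,k)=(5-j,f)$ if $j\le5$, and $(g,k)=(0,f+1)$ if $j=6$. Filling $S_1$
and $S_2$ from opposite ends yields the rows $(3,1)$, $(4,0)$, $(4,1)$, $(5,0)$
of Table~\ref{T1}, and pairs $(3,2)$ with $(1,\le4)$ and $[1,4]$.

For the second, index eight basis vectors by the points of an affine 3-space
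over $\Z/2$ and call the other four {\em extra}. Let $C$ be spanned by the
affine planes and by the sum of the extra vectors. Three or four extra vectors
give $(g,k)=(4,2)$ or $(4,3)$. Adding one point to them gives $(3,2)$ or
$(3,3)$. Three or four points of a plane give $(2,0)$ or $(2,1)$. A set of $k+4$
affinely spanning points gives $(1,k)$, and adding one extra vector to it gives
$(0,k)$. The sets that lie in $C$ can be given $\delta=0$. This yields the rows
$(3,3)$, $(4,2)$, $(4,3)$, $[4,3]$ and the rest of the row $(3,2)$. We need
$\lambda_3=0$ only for $[4,3]$ with $[2,1]$, and then $S_3\ne\emptyset$.

All the pairs in (a)--(d) have now been constructed.

\subsection{Commuting pairs satisfy (a)--(d)}\label{nec}

In the second alternative of Lemma~\ref{parity}, the pair satisfies (c) or
consists of $[0,7]$ and $(0,1)$. So assume $L_0=R(2)$. We use \eqref{ranks},
\eqref{one}, \eqref{two} and \eqref{list} freely.

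{\em Step 1: $d=0$.} Then $t_i=0$, so $k_1\le g_2$ and $k_2\le g_1$. Suppose
that $k_1=g_2$ and $\delta_2=0$, and put $c=g_1-k_2=22-r_1-r_2\ge0$. If
$\delta_1=0$, then $r_1\equiv r_2\bmod8$ by Lemma~\ref{spec}(e), and so $c>0$.

Let $\delta_1=1$. By Lemma~\ref{spec}(c),(e), $L_3(\half)$ is a hyperbolic
lattice of rank $e+c$ with discriminant form $\half\phi_3$. The group $A_R$ has
an orthogonal basis on which $\phi_0=-1$. Let $\phi_3=1$ on $f$ of these vectors
and $\phi_3=-1$ on the others. As $\phi_3=-\phi_1\ne\phi_0$, we have $f\ge1$.
The signature gives $2-e-c\equiv2f-e$, that is, $c\equiv2-2f\bmod8$. On the
other hand $g_1+k_1\le s$ means $2e\le a_1=a_2-c$, and $a_2\le8$. Thus
$c\le8-2f$, which forces $c=0$. Since $a_1\ge2$, clause (b) holds.

It follows that (a) or (b) holds, unless perhaps $r_1+r_2=22$ and
$\delta_1=\delta_2=1$. In that case $e=l_3\ge1$, so
$g_1+k_1=g_2+k_2\le s\le9$. If $g_1+k_1=9$, then $e=1$ and $L_1,L_2$ are
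special. One of the even numbers $r_i$ is then $2\bmod4$, contrary to
Lemma~\ref{spec}(b). So (b) holds.

If $N_1\perp N_2$, then $e=0$. This excludes both $f\ge1$ and $r_1+r_2=22$, so
(a) holds. From now on $d\ge1$.

{\em Step 2: $g_1\ge3$ and $\tau_1\ne(3,0),[3,2]$.} By Lemma~\ref{d2}, $d=1$. We
have $t_2\le2-t_1$, $g_2\ge k_1-t_1$ and $k_2\le g_1+t_2$. With Lemma~\ref{d1}
this leaves the following possibilities.
\[
\begin{array}{l|c|l}
\tau_1&t_1&\text{conditions on }\tau_2\\\hline
(4,0),(5,0)&0&k_2\le g_1+2,\text{ and }g_2=0\text{ if }k_2\ge5\\
(3,1),(4,1)&1&g_2+k_2\le5,\ k_2\le g_1+1\\
(3,2)&1&g_2+k_2\le5,\ g_2\ge1\\
(3,2),(4,2)&2&\tau_2\in\mathcal T,\ k_2\le g_1\\
(3,3),(4,3),[4,3]&2&\tau_2\in\mathcal T,\ k_2\le g_1,\ g_2\ge1
\end{array}
\]
All these pairs satisfy (a), (b) or (d), except $[4,3]$ with $[1,4]$. That pair
has $m_2=g_1$ and $r_1\not\equiv r_2\bmod 8$, contrary to Lemma~\ref{spec}(e).

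{\em Step 3: $\tau_1=(3,0)$ or $[3,2]$.} Pairs formed from these two types
satisfy (a), so let $g_2\le2$. We must exclude $\tau_2=(1,8)$, $(1,9)$, $(2,8)$,
$[2,9]$ and, for $[3,2]$, also $(0,9)$, $(2,5)$, $(2,6)$, $(2,7)$. None of these
occurs in Lemma~\ref{d1}, so $d\ge2$. Lemma~\ref{d2} gives $s=3$ and $t_2\le6$.
Hence $g_2+k_2\le9$. If equality holds, then $L_2$ is special, with $R=E_7$ for
$(3,0)$ and $R=E_8$ for $[3,2]$. By Lemma~\ref{spec}(b) this excludes $(1,8)$
for both types, and $(0,9)$, $(2,7)$ for $[3,2]$.

There remain $(2,5)$ and $(2,6)$, paired with $[3,2]$. If $m_2=1$, then $L_2$ is
special and $h_2=t_2=4$. So $d\ge3$, $e\le1$ and $r_2=14$, which gives
$\delta_2=0$. If $m_2=0$, then $t_1+t_2\ge7$, so $R=E_8$ and Lemma~\ref{e8}
applies.

{\em Step 4: $g_1,g_2\le2$ and $\delta_1=0$.} Note that $n=9$ forces $s=1$, and
so $g_i+m_i\le1$.

For $\tau_1=[2,1]$ we need only exclude $(0,9)$. It would require $n=9$, but
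$g_1=2$.

For $\tau_1=[1,4]$ or $[2,5]$, Lemma~\ref{spec}(d) gives $g_2\ge m_1\ge1$. So
$s\ge3$, $n\le8$ and $r_2\le15$. This settles $[1,4]$. For $[2,5]$ we must still
exclude $(2,5)$ and $(2,6)$. Here $d\ge2$, $m_1=1$ and $t_1=4$. Thus $k_2\ge5$
forces $t_2=4$, $m_2=1$ and $R=E_8$, so $\delta_2=0$.

For $\tau_1=[2,9]$ we must have $R=E_8$, $t_1=8$, $m_1=1$ and $t_2=0$. So
$g_2\ge1$, $r_2\le11$, and $g_2+k_2\le3$ with equality only if $\delta_2=0$.
This leaves $(1,\le1)$, $(2,0)$ and $[2,1]$.

For $\tau_1=[1,8]$, all the types with $r_2\le11$ are allowed by (d). Otherwise
$r_2=12$, $n=9$, $t_1=8$ and $t_2=0$. Then $g_2+k_2\le1$, so $\tau_2=(0,1)$.

For $\tau_1=[0,7]$ we have $m_2=g_1=0$, so $L_2$ is special by
Lemma~\ref{spec}(e). Thus $r_2$ is even and at most 12, and we must exclude
$(2,3)$ and $(2,1)$. The first would require $n=9$. For the second, $t_1\ge5$
and $s\ge3$ give $e\le1$, and so $\delta_2=0$.

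{\em Step 5: $g_1\le g_2\le2$ and $\delta_1=\delta_2=1$.} We prove (c), starting
from
\[
k_1+k_2\le2d+m_1+m_2\le2d+g_1+g_2 .
\]
First let $g_1\le1$. For $d\le3$ this inequality suffices. For $R=E_8$,
\eqref{ranks} gives $k_1+k_2\le7+g_1+g_2$, and Lemma~\ref{spec}(a),(b) gives
$m_i\le2-g_i$. Together these imply (c). For $R=E_8\oplus A_1$ we have
$m_1+m_2\le1$, so $k_1+k_2\le9$. Then (c) can fail only if $k_1+k_2=9$, $g_1=0$
and $g_2=m_1=1$. In that case $L_1,L_2$ are special and $r_1+r_2=30$, so some
$\delta_i$ vanishes.

Now let $g_1=g_2=2$, so $s\ge3$. If (c) fails, we may assume $k_1\ge5$,
$k_2\ge1$ and $k_1+k_2\ge7$. For $d\le2$ we have $m_i\le\min(2,s-2)$, and so
$k_1+k_2\le6$. The case $R=E_8$ is excluded by Lemma~\ref{e8}. For $R=E_7$,
Lemma~\ref{spec}(a),(b) shows that $m_i=1$ requires $t_i\in\{2,6\}$. Hence
$t_1\ge5$, so $t_2\le1$ and $m_2=0$. Then $k_2=t_2=1$ and $k_1=t_1=5$, a
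contradiction.

This proves Theorem~\ref{main} for commuting pairs. Note that all commuting
pairs have $r_1+r_2\le30$.

\section{Further examples: involutions that do not commute}\label{further}

\subsection{Three exceptional pairs}

\begin{prop}\label{skewex}
The type $[1,4]$ can be matched with $(0,0)$, $(0,1)$ and $(0,2)$.
\end{prop}
\begin{proof}
Let $P(x)=x^3+\alpha x$ with $\alpha=1,-3$ or $-1$. Consider the smooth affine
surface
\[
X^0:\quad (y^2+1)(z^2+1)=P(x)
\]
with the involutions
\[
\rho_1(x,y,z)=(x,-y,z),\qquad \rho_2(x,y,z)=(\bar x,\bar z,\bar y).
\]
They generate a dihedral group of order 8. Put $A=z^2+1$, $\xi=Ax$ and
$\zeta=A^2y$. The equation becomes $\zeta^2=\xi^3+\alpha A^2\xi-A^4$. This is an
elliptic $K3$ surface $X$ over the $z$-line, with fibres $I_0^*$ at
$z=\pm\sqrt{-1}$, a fibre $IV^*$ at infinity and four nodal fibres. It contains
$X^0$, and both involutions extend to it.

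The map $\rho_1$ is the fibrewise inverse. It acts as $-1$ on the complement of
the lattice $H\oplus2D_4\oplus E_6$ spanned by the zero section and the fibre
components. On this lattice it acts by the diagram symmetry of $E_6$. So $r_1=14$
and $N_1\supset H\oplus3D_4$. The fixed curve $z^2+1=P(x)$ has genus one, so
$a_1=6$. Hence $N_1=H\oplus3D_4$, which has type $[1,4]$.

The complement of $X^0$ consists of the zero section, the fibre $IV^*$, and the
identity and central components of the fibres $I_0^*$. These twelve curves form
a tree. It has two trivalent vertices, joined by a path of three edges, and one
of them is the zero section. The function $y$ has a pole along the zero section,
so $\rho_2$ maps that section into the fibre $z=\infty$. Thus $\rho_2$ exchanges
the trivalent vertices and fixes exactly one point outside $X^0$. So $F_2$ is
the one-point compactification of
\[
\{(x,z)\in\RE\times\CX:\ |z^2+1|^2=P(x)\}.
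\]
The unbounded interval on which $P\ge0$ contributes a sphere. A bounded interval
on which $P\ge0$, with maximum $\mu$, contributes the double of
$\{|z^2+1|^2\le\mu\}$. This is one sphere if $\mu>1$ and two spheres if $\mu<1$.
For $\alpha=1$ there is no bounded interval. For $\alpha=-3$ and $\alpha=-1$ we
have $\mu=2$ and $\mu=2/\sqrt{27}$. So $F_2$ consists of one, two or three
spheres, and Proposition~\ref{pair}(i) completes the proof.
\end{proof}

\subsection{There are no other pairs}

We recall some facts on symplectic automorphisms \cite{Ni1,Mo}. A symplectic
involution has eight fixed points, anti-invariant lattice $E_8(2)$ and invariant
lattice $3H\oplus E_8(2)$. A symplectic automorphism of order 4 has four fixed
points and an invariant lattice of rank~8.

\begin{prop}\label{skew}
Let $\rho_1,\rho_2$ be a matched pair such that $\sigma=\rho_1\rho_2$ has order
$2^j\ge4$. Then $g_i+k_i\le5$ for $i=1,2$, and the types satisfy one of
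{\rm(a)--(e)}.
\end{prop}
\begin{proof}
The involution $\iota=\sigma^{2^{j-1}}$ is symplectic and commutes with both
$\rho_i$. Conjugation by $\sigma^{2^{j-2}}$ takes $\rho_i$ to $\rho_i\iota$.
Therefore $\rho_i$ has trace zero on the anti-invariant lattice $E_8(2)$ of
$\iota$.

Apply Lemma~\ref{struct} to the commuting involutions $\rho_i$ and
$-\rho_i\iota$ of $L$. Their invariant lattices have ranks $2k_i$ and $2g_i$
mod~2. These meet in a lattice $R(2)$, where $R\subset E_8$ has rank 4. This $R$
is 2-elementary and not unimodular, so $d\le1$. The two lattices playing the
roles of $L_1,L_2$ are orthogonal sublattices of $3H\oplus E_8(2)$, which has
rank 6 mod~2. Hence $g_i+k_i\le3+2d\le5$.

Among such types, the pairs not covered by (a)--(e) have $\tau_2=(0,k)$, where
\begin{enumerate}
\item[(1)] $\tau_1=(3,1)$ and $k=5$, or
\item[(2)] $\tau_1=(3,2)$ and $k=4,5$, or
\item[(3)] $\tau_1=[1,4]$ and $k=3,4,5$, or
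\item[(4)] $\tau_1=(0,4)$, $(0,5)$ or $(1,4)$, and $k=5$.
\end{enumerate}
Suppose that one of these occurs.

{\em The action of $\iota$ on the fixed curves.} Call the eight fixed points of
$\iota$ {\em nodes}, and let $F_i'$ be the fixed locus of $\rho_i\iota$. Then
$F_i$ and $F_i'$ meet exactly at the nodes fixed by $\rho_i$, and they do so
transversally. Let $X_i$ be the minimal resolution of $X/\iota$ in the $i$-th
complex structure. On $X_i$, $\rho_i$ induces a non-symplectic involution. Its
fixed locus is the disjoint union of the homeomorphic curves $F_i/\iota$ and
$F_i'/\iota$. As $F_i$ has a rational component, the description of fixed loci
in \S\ref{sum} shows that $F_i/\iota$ is a union of spheres. So an
$\iota$-invariant component of $F_i$ of genus $\gamma$ contains $2\gamma+2$
nodes. The other components form $q_i$ pairs of exchanged spheres.

Case (1) would need ten nodes, so it is impossible. In case (2) all eight nodes
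lie on $F_1$, and $q_1=1$. The same is true in case (3), for the following
reason. A general surface of type $[1,4]$ is elliptic with three fibres $I_0^*$.
Its fixed rational curves are the zero section and the three central components.
They are the centre and the ends of a diagram $\tilde E_6$ of curves disjoint
from the fixed elliptic curve. By deformation, on $X$ the corresponding classes
are simple roots of the chamber of $N_1$ containing $\kappa_1$. They form a
connected component of the diagram of simple roots orthogonal to the elliptic
curve. So $\iota$ acts on $\tilde E_6$, and fixes the centre and at least one
end. The elliptic curve and these two spheres contain $4+2+2$ nodes.

{\em The order of $\sigma$ is 4.} In cases (2) and (3), both $\rho_1$ and
$\sigma\rho_1\sigma^{-1}$ fix all the nodes. Hence so does $\sigma^2$, and no
power of $\sigma^2$ has order 4. In case (4), \eqref{ranks} gives $n-l_3\ge8$.
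So $\sigma$ fixes a lattice of rank $n+l_3\ge10$, with the same conclusion.

It follows that
\[
n+l_1+l_2+l_3=14,\qquad r_i=4+n+l_i .
\]
The fixed set of $\sigma$ is finite, so its trace $n+l_3-l_1-l_2$ on $L$ is at
least $-2$. Thus $l_1+l_2\le8$. Also $\rho_2(F_1)=F_1'$. If $c,\iota c$ is an
exchanged pair in $F_1$, then $(1-\rho_2^*)([c]+[\iota c])$ is a negative vector
of $L_1$. Different pairs give orthogonal vectors, as exchanged spheres do not
meet $F_1'$. Hence $l_1\ge q_1+1$, and likewise $l_2\ge q_2+1$.

In case (2) we get $r_2=r_1+l_2-l_1\le14$, a contradiction. In case (4) we have
$l_1+l_2\le4$, and $q_i\ge1$ because there are only eight nodes. So $l_1=l_2=2$,
$q_1=q_2=1$ and $r_1=r_2$. Both types are then $(0,5)$, and each $F_i$ has four
invariant spheres, which contain all the nodes.

{\em Passing to $X_1$.} In the remaining cases (3) and (4), $\rho_1$ fixes every
node. On $X_1$ the maps $\rho_1,\rho_2$ induce a commuting matched pair, by
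Proposition~\ref{pair}(i). Let $F_2$ have $\nu$ invariant spheres, so
$\nu+2q_2=k+1$. Such a sphere $c$ and the component $\rho_1(c)$ of $F_2'$ pass
through the same two nodes. At each of them the real locus of $X/\iota$ is a
quadric cone, which the resolution replaces by a tube. So the fixed locus of
$\rho_2$ on $X_1$ consists of $\nu$ tori and $2q_2$ spheres. This is possible
only if $\nu\le1$, or if $\nu=2$ and $q_2=0$.

Case (4), where $\nu=4$, is therefore impossible. In case (3) we get $q_2\ge2$,
so $\rho_2$ has $r=10+2q_2\ge14$ on $X_1$. The fixed locus of $\rho_1$ on $X_1$
consists of eight spheres, so $\rho_1$ has $r=18$ there. This contradicts the
bound $r_1+r_2\le30$ for commuting pairs.
\end{proof}

By Proposition~\ref{pair}, the proof of Theorem~\ref{main} is complete.

\subsection{The second Betti number}

\begin{cor}
The values of $b^2(M)$, over all connected sums of two threefolds of
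non-symplectic type and all matchings, are precisely $4,5,\dots,32$.
\end{cor}
\begin{proof}
We use \eqref{b2}. By Theorem~\ref{main}, $k_1+k_2\le10$, so $b^2\le32$ when
$n\le8$. For larger $n$ we may assume that the order of $\sigma$ is a power
of~2. For a commuting pair with $L_0=R(2)$, we then have $n=9$ and
$k_1+k_2\le8+m_1+m_2\le9$. In the second alternative of Lemma~\ref{parity},
$n\le11$ and $k_1+k_2\le8$. The same two bounds hold in Proposition~\ref{skew},
by $n+l_1+l_2+l_3\le14$ and by the list of matched types with $g_i+k_i\le5$. In
all these cases $b^2\le31$.

Conversely, the matchings of \S\ref{exist} give the following values. Pairing
$(0,k)$ with $(10,0)$ and $(1,9)$ with $[10,1]$ gives $4,6,\dots,24$, with
$n=0$. Case (b) with $g_1=0$ gives $5,7,\dots,23$, with $n=1$. Pairing $(3,0)$
with $(0,k)$ gives $25,27,29$, with $n=7$. Pairing $[3,2]$ with $(0,k)$ gives
$26,28,30,32$, with $n=8$. Finally, $[1,8]$ with $(0,1)$ gives $31$, with $n=9$.
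\end{proof}

\begin{remarks}
Any two types with $r\le8$ satisfy (a). This replaces the bound $r\le5$ of
\cite[theorem~5.3(b)]{KL} for such pairs. It is sharp, since the types $(6,3)$
and $(2,0)$, of ranks 8 and 9, cannot be matched.

By \cite[proposition~5.5]{KL}, every lattice of Fano type embeds primitively in
the lattice of type $[2,1]$ or in that of type $[6,5]$. Both of these satisfy
(a) with every type having $k\le1$ and $g\ge5$. So by \cite[theorem~5.3(a)]{KL}
these types, four of which have $r>5$, can be matched with every family of Fano
type. We make no claim that this range is optimal.
\end{remarks}

\appendix
\section*{Appendix. The 74 types}

In the coordinates \eqref{gk}, Nikulin's list~\cite{Ni3} reads as follows. The
59 types $(g,k)$ are the pairs of non-negative integers with $g+k\le10$ that
satisfy one of
\[
k\le1;\qquad k\le5,\ g\le6;\qquad k\le9,\ g\le2 .
\]
The 15 types with $\delta=0$ and non-empty fixed locus are
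\[
\begin{array}{ll}
r=2:&[9,0],\ [10,1];\\
r=6:&[6,1],\ [7,2];\\
r=10:&[2,1],\ [3,2],\ [4,3],\ [5,4],\ [6,5];\\
r=14:&[1,4],\ [2,5],\ [3,6];\\
r=18:&[0,7],\ [1,8],\ [2,9].
\end{array}
\]
There are 1138 unordered pairs with $k_1\le g_2$ and $k_2\le g_1$. For 42 of
them both inequalities are equalities, and 37 of these satisfy
Theorem~\ref{main}(b). Of the others, 27 violate the last condition in (a),
which leaves 1069. These are exactly the pairs covered by
\cite[theorem~5.3]{KL}, because for two non-symplectic types its second
hypothesis implies our clause (a). Clauses (c), (d) and (e) add 207, 173 and 3
further pairs, for a total of 1489.

\end{document}
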